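# A Sharp Threshold for Vortex Deconfinement in the Villain Model with a Magnetic Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free energy needed to insert a vortex–antivortex pair into the two-dimensional Villain $XY$ model in a field $h$, with the thermal vortices held in place. For couplings $K\le 1/2\pi$ we prove that the bulk free energy is analytic at every $h>0$, and that the pair potential nevertheless has two regimes. For $K\ge1/4\pi$ it is linear in the separation at every field. For $K<1/4\pi$ it is logarithmic at weak field. For $1/13\le K<1/4\pi$ it is linear at strong field, so lowering the field drives a deconfinement transition with no thermodynamic singularity. The proofs are nonperturbative.

## I. Introduction

A magnetic field joins the vortices of an $XY$ magnet by strings, whose energy grows linearly with length. Whether thermal fluctuations can undo this confinement is a delicate question. In perturbation theory either the field or the vortex fugacity is always relevant [1]. Lee–Yang methods show that spin correlations are analytic and cluster exponentially in any nonzero field [2].

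Fertig [3], and Fertig and Majumdar [4], argued that vortices deconfine all the same. From a first-order renormalization group calculation in an effective continuum model, they predicted a change from linear to logarithmic attraction with no singularity in the free energy. From duality they inferred a second transition, to unbound vortices. Simulations were offered in support [5], but Korshunov [6] argued that the measured quantity has the same asymptotics for bound and free vortices. To our knowledge no such transition has been established. Here we prove that one exists and find its weak-field threshold exactly.

We use the generalized Villain model of Refs. [1,4] in a square $\Lambda\subset\mathbb Z^2$ with free boundary:

$$\mathcal H=\frac K2|d\theta-2\pi m|^2+\frac h2|\theta|^2+E_c|q|^2,\qquad q=\operatorname{curl}m. \tag{1}$$

Here $d$ is the lattice gradient, $m$ is an integer field on bonds, and $q$ is the vorticity on faces. The Villain integer of the field term has been absorbed, so $\theta$ is real. The case $E_c=0$ is the ordinary Villain model in a field.

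If the thermal vortices may rearrange, they absorb an integer test charge at every $K$ and $h$. We therefore hold them fixed. Let $Z(q)$ be the partition sum at given $q$. Let $f,f'$ be faces in one row at distance $r$, and put $\delta=\delta_f-\delta_{f'}$. The pair potential is

$$V_r(q)=-\log\frac{Z(q+\delta)}{Z(q)}=\log\frac{dP}{dP^\delta}(q), \tag{2}$$

where $P$ and $P^\delta$ are the laws of $q$ and $q-\delta$. The last expression defines $V_r$ in any infinite-volume limit, and the theorems refer to such limits. Ref. [4] distinguishes its two bound phases by the vortex energy in an empty background. Eq. (2) is that energy in a thermal background.

We say that vortices are *linearly confined* if $P(V_r\le\sigma r)\le Ce^{-\sigma r}$ for some $\sigma>0$.

**Theorem 1.** *Let $E_c=0$ and $0<K\le1/2\pi$.*

*(a) For every $h>0$ the infinite-volume state is unique and clusters exponentially. The free energy density and the expectations of bounded local observables are real-analytic in $(K,h)$.*

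*(b) Let $\eta=2\pi\sum_{e'\parallel e}\langle m_em_{e'}\rangle$. If $\eta<2$, vortices are linearly confined. This is the case whenever*

$$4\pi K+\frac1K\,\nu\Big(\frac1K+\frac8h\Big)>1,\qquad \nu(a)=\frac{\sum_{n\in\mathbb Z} n^2e^{-an^2/2}}{\sum_{n\in\mathbb Z} e^{-an^2/2}}. \tag{3}$$

*(c) If $K<1/4\pi$ and $\varepsilon>0$, then for all sufficiently small $h>0$*

$$\liminf_{r\to\infty}P\Big(\Big|\frac{V_r}{\log r}-2\pi K\Big|<\varepsilon\Big)\ge1-\varepsilon .$$

Condition (3) holds for every $h>0$ when $K\ge1/4\pi$. Thus, in this temperature range, **arbitrarily weak fields confine linearly if and only if $K\ge1/4\pi$.**

Condition (3) also holds for $1/13\le K<1/4\pi$ and $h\ge30$. Its left side is smallest at $K=1/13$, $h=30$, where it exceeds $0.9666+0.034$. In this window **lowering the field destroys linear confinement while all local quantities remain analytic.**

For general core energy we have the following bounds.

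**Theorem 2.** *Let $K,h>0$ and $E_c\ge0$.*

*(a) For every $\varepsilon>0$, $P(V_r\le(2\pi K-\varepsilon)\log r)\to0$.*

*(b) If $K$ is below an absolute constant, then $\langle V_r\rangle\le2E_c+C\log(1+r)$.*

*(c) If $1/K+8/h\le3$, vortices are linearly confined.*

Several ideas come from earlier work. Conditioning on defects is standard in topological error correction [7], and was used in Ref. [8] to distinguish regimes of gauge–Higgs models. The borderline value $\eta=2$ appears in replica treatments of random-phase models [9], charge sharpening [10] and integer-charge decoding [11]; those treatments are not rigorous. Garban and Sepúlveda [12] proved a reconstruction transition for a Gaussian field observed modulo one, with upper and lower thresholds that do not match. Section III adapts to a non-Gaussian lattice field the idea of Aru and Junnila [13] of recovering a gradient from an imaginary exponential. Section IV applies the comparison with erasure channels of Refs. [14] at every length scale.

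Section II collects basic estimates and proves Theorem 2. Sections III and IV prove parts (b) and (c) of Theorem 1. Section V discusses the phase diagram, and Section VI concludes. Two technical lemmas are proved in the Appendices.

## II. Representation of the Model and Basic Estimates

### A. Lattice Gaussian representation

Integrating out $\theta$ gives $m$ the weight $e^{-m\cdot Am/2}$, with

$$A=4\pi^2\big(K^{-1}+h^{-1}dd^*\big)^{-1}+2E_c\operatorname{curl}^*\operatorname{curl},\qquad 0\le dd^*\le8 . \tag{4}$$

Write $\Theta_A(S)=\sum_{x\in S}e^{-x\cdot Ax/2}$. For any lattice $L$, Poisson summation gives $\Theta_A(L+x)\le\Theta_A(L)$. Completing the square then yields

$$\langle e^{u\cdot m}\rangle\le e^{u\cdot A^{-1}u/2}. \tag{5}$$

We use two results of Regev and Stephens-Davidowitz [15]. First,

$$\Theta_A(L+x)^2\,\Theta_A(L+y)^2\le\Theta_A(L)^2\,\Theta_A(L+x+y)\,\Theta_A(L+x-y). \tag{6}$$

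Second, $\Theta_A(L+x)/\Theta_A(L)$ is nonincreasing in the quadratic form $A$.

By Poisson summation, $F(u)=\langle e^{iu\cdot m}\rangle$ is such a ratio, with form $A^{-1}$ and the lattice of $2\pi\mathbb Z$-valued fields. Expanding at $u=0$ shows that the covariance of a lattice Gaussian is nonincreasing in its form. Moreover, Eq. (6) gives $F(u)\ge F(u/2)^4$. Iterating,

$$F(u)\ge e^{-\operatorname{Var}(u\cdot m)/2}. \tag{7}$$

### B. High-temperature estimates

A *local observable* $B$ is a function of finitely many $m_e$ with at most polynomial growth. Its translates are $B_x$, and $\langle B\rangle_u=\langle Be^{iu\cdot m}\rangle/F(u)$. Appendix A proves the following.

**Lemma 1.** *Let $E_c=0$, $K\le1/2\pi$ and $h>0$. Then Theorem 1(a) holds, and covariances of local observables decay exponentially. In addition:*

*(i) Conditioning on all variables at distance at least $D$ from a finite set $S$ changes the law on $S$ by at most $C|S|e^{-cD}$ in total variation.*

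*(ii) Let $u$ be real and supported in a square of side $Cs$. Suppose $|u_e|\le C/(1+\operatorname{dist}(e,\mathcal C))$, where $\mathcal C$ consists of at most four sites of that square. Then, uniformly in $s\ge2$,*

$$F(u)\le C'e^{-\operatorname{Var}(u\cdot m)/2}, \tag{8}$$

$$\sum_x\big(\langle B_x\rangle_u-\langle B\rangle\big)=i\sum_x\operatorname{Cov}(u\cdot m,B_x)+O_B(\log s). \tag{9}$$

We can now derive condition (3). The second-order expansion of $F$ reads
$$\operatorname{Cov}(m)=A^{-1}-4\pi^2A^{-1}\operatorname{Cov}(S)A^{-1},$$
where the dual integer field $S$ has weight $\exp(-|S|^2/2K-|d^*S|^2/2h)$. Monotonicity gives $\operatorname{Cov}(S)\ge\nu(1/K+8/h)$. Testing on the indicator of the horizontal bonds of a large square, we find

$$\eta\le\frac1{2\pi K}\Big[1-\frac1K\,\nu\Big(\frac1K+\frac8h\Big)\Big].$$

Hence (3) implies $\eta<2$.

### C. Bounds for arbitrary core energy

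Fix an integer field $\gamma$ with $\operatorname{curl}\gamma=\delta$. For every event $\mathcal E$ determined by $q$,

$$P(V_r\le t)\le P(\mathcal E^c)+e^tP^\delta(\mathcal E). \tag{10}$$

To prove Theorem 2(a), let $\psi$ be the face function equal to $\pm\frac12[1-\log(1+D)/\log(r/2)]_+$ at Euclidean distance $D$ from $f$ and $f'$, respectively. Then $\psi\cdot\delta=1$ and $|\operatorname{curl}^*\psi|^2\sim\pi/\log r$. The operator $A$ preserves $\ker d^*$ and is at least $4\pi^2K$ there. Eq. (5) therefore gives $P(\pm\psi\cdot q\ge t)\le r^{-2\pi Kt^2+o(1)}$. Now use Eq. (10) with $\mathcal E=\{\psi\cdot q>-\tau\}$ and $\tau$ small.

For Theorem 2(b), apply Eq. (6) to $L=\{m:\operatorname{curl}m=0\}$ with $x=m$ and $y=\gamma$. This gives $V_r(q)+V_r(-q)\le2V_r(0)$, so $\langle V_r\rangle\le V_r(0)$ in finite volume. By monotonicity,
$$e^{2E_c-V_r(0)}\ge\Theta_{4\pi^2K}(L+\gamma)/\Theta_{4\pi^2K}(L).$$
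The right side is the spin correlation of the zero-field Villain model on the dual lattice, at coupling $1/4\pi^2K$. At large coupling, Fröhlich and Spencer [16] bound it below by a power of $1+r$. The bound survives the infinite-volume limit because $\langle V_r\rangle$ is a relative entropy and hence lower semicontinuous.

Linear confinement will follow from a Peierls criterion.

**Lemma 2.** *Let $M(m)$ be an integer field on the bonds of $\ell\mathbb Z^2$. Suppose that:*

1. *$M$ is nonzero on any $j$ given bonds with probability at most $100^{-j}$.*
2. *The circulation of $M$ around each loop is a function of $q$.*
3. *Under $q\to q-\delta$ this circulation drops by one for every simple loop that surrounds $f$ but not $f'$ and stays beyond a fixed distance from both.*

*Then vortices are linearly confined.*

*Proof.* Consider the square annulus around $f$ with radii $r/4$ and $r/2$. Call an integer field *thin* if it is nonzero on fewer than half the bonds of every self-avoiding dual path across the annulus. Let $\mathcal E$ be the event that some thin field has the circulations prescribed by $q$ on all loops in the annulus.

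The field $M$ itself is thin, except with probability at most $Cr\sum_{j\ge cr}3^j2^j100^{-j/2}$. So $P(\mathcal E^c)$ is exponentially small.

Suppose $q$ and $q-\delta$ both lie in $\mathcal E$. The difference of the two thin fields has circulation one on every simple loop around the hole. Its support therefore contains a dual crossing, which contradicts thinness. Thus $P^\delta(\mathcal E)\le P(\mathcal E^c)$, and Eq. (10) finishes the proof. ∎

For Theorem 2(c), take $M=m$. Here $A\ge4\pi^2/3$. By Eq. (5) and a union bound over signs, $m$ is nonzero on $j$ given bonds with probability at most $(2e^{-2\pi^2/3})^j<100^{-j}$.

## III. Linear Confinement for $\eta<2$

We now construct the field $M$ of Lemma 2 under the hypotheses of Theorem 1(b).

### A. Phases determined by the vortices

Let $\mathcal G$ be the lattice Green function, $d^*d\mathcal G=\delta_0$. We use the standard estimates [17] $d\mathcal G=-\nabla\log|x|/2\pi+O(|x|^{-2})$ and $|\nabla^j\mathcal G|\le C_j|x|^{-j}$ for $j\ge1$.

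Let $J$ be $d\mathcal G$ multiplied by a smooth cutoff that equals one for $|x|\le s/2$ and zero for $|x|\ge s$. Then
$$d^*J=\delta_0-\rho,\qquad \sum\rho=1,\qquad |\nabla^j\rho|\le C_js^{-2-j}.$$
Put $\varphi_x=2\pi J_x\cdot m$, where $J_x$ is the translate of $J$. A bar denotes smoothing: $\bar m_e=\sum_z\rho(z)m_{e+z}$.

Given a path from $y$ to $x$, define $u_{xy}$ by

$$u_{xy}\cdot m=\varphi_x-\varphi_y+2\pi\int_y^x\bar m . \tag{11}$$

Then $d^*u_{xy}=2\pi(\delta_x-\delta_y)$. Subtracting $2\pi$ times the unit flow along the path leaves a finitely supported divergence-free field, which is $\operatorname{curl}^*$ of a finitely supported face function. Hence *the quantity (11), modulo $2\pi$, is a local function of $q$.* We use paths that run first horizontally and then vertically. The last term of (11) then has coefficients $O(1/s)$.

By reflection symmetry, the covariances of perpendicular components of $m$ sum to zero. Replacing $\operatorname{Cov}(m)$ by $\eta/2\pi$ times the identity changes $\operatorname{Cov}(\varphi_x,\varphi_y)$ by at most
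$$C\sum_z(1+|z-x|)^{-1}(1+|z-y|)^{-2}=O(1).$$
Evaluating $J_x\cdot J_y$ from the asymptotics of $d\mathcal G$, we obtain

$$\operatorname{Cov}(\varphi_x,\varphi_y)=\log\Gamma(x-y)+O(1),\qquad \Gamma(z)=\max\Big(1,\frac s{1+|z|}\Big)^{\eta}. \tag{12}$$

For paths of length $O(s)$, all covariances involving the last term of (11) are $O(1)$.

The hypothesis $\eta<2$ enters only through the integrability of $\Gamma$. In particular, its average over any square of side at least $s$ is bounded uniformly in $s$.

### B. Estimating $m$ from the vortices

Give the real local observables the semidefinite inner product $\langle\!\langle B,B'\rangle\!\rangle=\sum_x\operatorname{Cov}(B,B'_x)$. Let $m_1,m_2$ be the horizontal and vertical components of $m$ at the origin. With $Y=[s,2s]\times[-s,s]$, define the local function of $q$

$$W_s=\frac1{|Y|}\sum_{y\in Y}\frac{\sin(u_{y0}\cdot m)}{2\pi y_1F(u_{y0})}. \tag{13}$$

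The horizontal and vertical entries of $u_{y0}$ sum to $2\pi y_1$ and $2\pi y_2$. Eq. (9) and the symmetry of $Y$ give
$$\langle\!\langle W_s,B\rangle\!\rangle=\langle\!\langle m_1,B\rangle\!\rangle+O_B(s^{-1}\log s).$$

To bound the norm of $W_s$, take $u=u_{y0}$ and $u'=u_{x+y',x}$ with $|x|\le Cs$. Eqs. (7), (8) and (12) give

$$\frac{|\langle\sin(u\cdot m)\sin(u'\cdot m)\rangle|}{F(u)F(u')}\le C\big[\Gamma(x)\Gamma(x+y'-y)+\Gamma(x-y)\Gamma(x+y')\big].$$

Averaging over $y'$ and summing over $x$ yields $O(s^2)$, which cancels the factor $1/y_1y_1'$. Larger $|x|$ contribute $o(1)$ by Lemma 1(i), since $1/F(u)\le Cs^\eta$. Thus $\langle\!\langle W_s,W_s\rangle\!\rangle\le C$.

It follows that $W_s\to m_1$ weakly in the Hilbert space completion. By Mazur's lemma, convex combinations converge in norm. So for every $\tau>0$ there is a bounded local function $\hat m_1$ of $q$, with mean zero, such that

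$$\langle\!\langle m_1-\hat m_1,\,m_1-\hat m_1\rangle\!\rangle<\tau . \tag{14}$$

Translations and a rotation extend it to a bond field $\hat m(q)$.

### C. Rounding to an integer field

Keep $\hat m$ fixed and take a new, much larger $s$. Put $\ell=ns$ and $\xi=\overline{m-\hat m}$. For $U\in\ell\mathbb Z^2$ define

$$\Xi_U(x)=\int_U^x\xi,\qquad \Psi_U=\sum_{x\in U+[0,\ell)^2}a_x\,e^{2\pi i\Xi_U(x)},\qquad a_x=\frac{e^{i\varphi_x}}{\ell^2\langle e^{i\varphi_0}\rangle}. \tag{15}$$

We show that $\Xi_U$ is small and $\Psi_U$ is close to one.

For a local observable $B$ and coefficients $T$, exponential decay of covariances gives
$$\operatorname{Var}\sum_xT(x)B_x\le\langle\!\langle B,B\rangle\!\rangle|T|^2+C_B|T||\nabla T|,$$
with $\ell^2$ norms. For $\Xi_U(x)$ the coefficients are sums of $\rho$ along segments, and $|T|^2\le Cn$. For a single increment of $\Xi_U$ one has $|T|^2\le Cn/s^2$. In both cases the bound on $|\nabla T|$ is smaller by a factor $1/s$. Hence, on the closed block and as $s\to\infty$,

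$$\max_x\langle\Xi_U(x)^2\rangle+\langle|d\Xi_U|^2\rangle\le Cn^3\tau+o(1). \tag{16}$$

Next, Eqs. (7), (8) and (12) give $\ell^4|\langle a_x\bar a_y\rangle|\le C\Gamma(x-y)$, where the bar on $a_y$ is complex conjugation. For $|x-y|>3s$ we use Lemma 1(i) instead, which makes the covariance exponentially small. Therefore $\sum a_x$ has mean one and variance at most $C/n^2$.

Let $g=e^{2\pi i\Xi_U}-1$, with block average $g_0$. Let $\mathcal G_\ell$ be the Neumann Green function of the block, which satisfies $|\mathcal G_\ell(x,y)|\le C\log[C\ell/(1+|x-y|)]$. By the Cauchy–Schwarz inequality,

$$\Big|\sum_x a_x\,(g(x)-g_0)\Big|^2\le(a,\mathcal G_\ell a)\,|dg|^2\le4\pi^2(a,\mathcal G_\ell a)\,|d\Xi_U|^2 .$$

Since $\eta<2$, the mean of $(a,\mathcal G_\ell a)$ is bounded. Combining these estimates,

$$\langle|\Psi_U-1|\rangle\le C/n+C\big(n^3\tau+o(1)\big)^{1/2}. \tag{17}$$

For neighbors $U,U'$ in $\ell\mathbb Z^2$, put

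$$\alpha_{UU'}=\frac{\arg\Psi_{U'}-\arg\Psi_U}{2\pi}+\int_U^{U'}\xi,\qquad M_{UU'}=\big\lfloor\alpha_{UU'}+\tfrac12\big\rfloor .$$

Arguments lie in $(-\pi,\pi]$, and we set $\arg\Psi_U\equiv\varphi_U$ if $\Psi_U=0$.

By Eq. (11), $\Psi_Ue^{-i\varphi_U}$ is a local function of $q$. So is $\alpha$ modulo one, and hence so is $\alpha-M$. Around a closed loop the arguments cancel. The circulation of $M$ is therefore $\oint\bar m$ plus local functions of $q$ near the loop. Since $\oint\bar m$ is the smoothed enclosed vorticity, conditions 2 and 3 of Lemma 2 hold.

Finally, $M_{UU'}=0$ if $\Psi_U$ and $\Psi_{U'}$ are within $1/2$ of one and $|\int_U^{U'}\xi|\le1/8$. Choose $n$ large, then $\tau$ small, then $s$ large. Eqs. (16) and (17) make $P(M_{UU'}\ne0)$ as small as we wish.

Each $M_{UU'}$ depends only on variables within distance $C\ell$, with $C$ absolute. Any set of coarse bonds contains a fixed fraction whose regions of dependence are at least $\ell$ apart. Successive conditioning with Lemma 1(i) gives condition 1. This proves Theorem 1(b).

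## IV. The Logarithmic Phase for $K<1/4\pi$

We must show that $P$ and $P^\delta$ are hard to tell apart. With $\lambda=r^{-2\pi K-\varepsilon}$, define the *risk*

$$\mathcal R(P_0,P_1)=\inf_\phi\big[\mathbb E_0(1-\phi)^2+\lambda^{-1}\mathbb E_1\phi^2\big]=\mathbb E_0\frac1{1+\lambda\,dP_0/dP_1}. \tag{18}$$

Up to normalization, this is the least mean square error in guessing the hypothesis from the data. Revealing more data can only lower it.

We prove that $\mathcal R(P,P^\delta)\ge1-\varepsilon$ for large $r$, uniformly in large $\Lambda$. The bound passes to infinite volume because local $\phi$ suffice in (18). It implies
$$P\big(V_r\le(2\pi K+2\varepsilon)\log r\big)\ge1-\varepsilon-r^{-\varepsilon}.$$
Together with Theorem 2(a), this gives Theorem 1(c).

### A. Reduction to a Gaussian problem

Let $w_t(x)=\sum_ne^{-tn^2/2+inx}$, so that $w_0$ is a Dirac comb, and let $\vartheta=\theta\bmod2\pi$. The *corridors* are the bonds within distance $\sqrt R$ of a square grid of lines with large spacing $R$. Put $1/c_e=1/K-2\pi$ in the corridors and $c_e=K$ elsewhere. Write $(X,X')=\sum c_eX_eX'_e$, with norm $\|\cdot\|$.

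Let $\omega=d\theta-2\pi m$. On a corridor bond introduce a real variable $X$ through
$$e^{-K\omega^2/2}\propto\int e^{-c_eX^2/2}\,e^{-(\omega-X)^2/4\pi}\,dX .$$
Elsewhere set $X=\omega$.

Put $b=d\theta-X$. Given $b$, the field $m$ is a bondwise random rounding of $b/2\pi$, and the rounding commutes with integer shifts. Thus $q$ can be generated from the class $[b]$ of $b$ modulo $2\pi d\mathbb Z^\Lambda$. This class depends only on $(\vartheta,X)$, whose joint weight is

$$e^{-\|X\|^2/2}\prod_xw_{1/h}(\vartheta_x)\prod_{e\text{ in corridors}}w_{2\pi}(b_e)\prod_{\text{other }e}w_0(b_e). \tag{19}$$

Replacing $X$ by $X+2\pi\gamma$ turns $q$ into $q-\delta$.

Split each factor $w_{1/h}$ and $w_{2\pi}$ into its constant minimum and a nonnegative remainder. Label a site *marked*, or a corridor bond *open*, when the remainder is chosen. All bonds outside the corridors are open.

Given $\vartheta$, the labels are independent. A corridor bond is open with probability at most $1-\min w_{2\pi}/\max w_{1/K}<1/10$. The probability of a mark tends to zero uniformly as $h\to0$. We can therefore enlarge the labels to independent ones with these probabilities, using only the true labels and fresh randomness. We reveal both sets of labels.

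Given the labels, $X$ has the law $e^{-\|X\|^2/2}\mu(dX)$, where $\mu$ is the integral over $\vartheta$ of the periodic factors. These factors are even. They are also unchanged by each of the following:

- adding a $2\pi\mathbb Z$-valued field to $X$;
- the shift $(\vartheta,X)\to(\vartheta+t,X+dt)$ with $t\in2\pi\mathbb Z$ at all marks, which also fixes $[b]$;
- adding $dt$ to $X$ when $t$ is constant on every open cluster.

We draw two consequences.

**(A)** Under either hypothesis, $[b]$ can be generated by the same rule from the class of $X$, or of $X+2\pi\gamma$, modulo $\{dt:\ t\in2\pi\mathbb Z\text{ at all marks}\}$.

**(B)** The measure $\mu$ is invariant under adding $dt$ whenever $t$ is constant on each open cluster that contains a mark.

A *pattern* $\Pi$ is a finite family of squares, each declared *live* or *dead*. Bonds inside its squares are *exposed*. Let $\mathcal T$ consist of the functions on $\mathbb Z^2$ that are constant on each square, with values in $2\pi\mathbb Z$ on the live ones. Let $G=d\mathcal T$, restricted to $\Lambda$.

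A *string* for $\Pi$ is a field $a=2\pi(\gamma+dn)$, with $n$ integer, that vanishes on exposed bonds. Let $\mathcal R(\Pi)$ be the risk for distinguishing $X\bmod G$ from $X+a\bmod G$. It does not depend on the string, since two strings differ by an element of $G$. If no string exists, set $\mathcal R(\Pi)=0$. Replacing live squares by a live square containing them can only lower $\mathcal R(\Pi)$.

By (A), if live squares cover all marks, the true risk given the labels is at least $\mathcal R(\Pi)$. In all our patterns the open bonds of marked clusters will be exposed. By (B), $\mu$ is then invariant under $dt$ for every $t$ that is constant on the squares.

### B. The erasure step

**Lemma 3.** *Let $Q$ be a live square inside a square $Q^+$ that meets no other live square. Let $t\in\mathcal T$ equal $2\pi$ on $Q$ and vanish on and outside the boundary of $Q^+$. Suppose $v=dt$ has $\|v\|\le1$. Form $\Pi'$ by declaring $Q$ dead, and $\Pi''$ by enlarging $Q$ to $Q^+$. Then*

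$$\mathcal R(\Pi)\ge(1-p)\,\mathcal R(\Pi')+p\,\mathcal R(\Pi'')\qquad\text{for }18e^{-4\pi^2/\|v\|^2}\le p\le1 . \tag{20}$$

*Proof.* We have $v\in G$, $G'=G+\mathbb Rv$ and $\mathcal R(\Pi'')\le\mathcal R(\Pi')$. We may assume that $v\neq0$ and that $\Pi$ has a string $a$. Choose $a$ to be a string for $\Pi''$ if one exists.

Decompose $X=X^\perp+\zeta v$ orthogonally. Since $\mu$ is invariant along $v$, $\zeta$ is an independent centered Gaussian of variance $\|v\|^{-2}$. Let $H\in\{0,1\}$ be the hypothesis and put $X^\flat=X^\perp+Ha$.

Choose a representative $X^\circ$ of $X^\flat\bmod G'$. Choose $I\in\mathbb R/\mathbb Z$, as a function of $X^\flat\bmod G$, so that $X^\flat\in X^\circ+Iv+G$. Then:

- The data of $\Pi$ are a function of $X^\circ$ and $y=I+\zeta\bmod1$.
- The data of $\Pi'$ are equivalent to $X^\circ$.
- If $\Pi''$ has a string, then $a$ and $G''$ vanish on the support of $v$. Its data thus determine $\zeta$, and hence $(X^\circ,I)$. Otherwise $\mathcal R(\Pi'')=0$.

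The density $k$ of $\zeta\bmod1$ satisfies $|k-1|\le\Delta:=3e^{-2\pi^2/\|v\|^2}\le\frac12$. Condition on $X^\circ$ and put $g(I)=\mathbb E[H|I]-\mathbb EH$. Since $\mathbb Eg=0$,

$$\operatorname{Var}\mathbb E[H|y]=\int_0^1\frac{\big(\mathbb E[g(I)(k(y-I)-1)]\big)^2}{\mathbb E\,k(y-I)}\,dy\le2\Delta^2\operatorname{Var}\mathbb E[H|I].$$

So observing $y$ reduces the mean square error by at most $2\Delta^2$ times the reduction from observing $I$. Averaging over $X^\circ$ gives Eq. (20). ∎

### C. Derivation of the scaling relation

Take $N_0$ and $R$ large and odd. Set $L_0=3R$, $N_k=3^kN_0$ and $L_{k+1}=N_kL_k$. Tile the plane by nested $k$-blocks of side $L_k$, each named by its center. Distances are in the maximum norm unless stated otherwise, and $Q(z,L)$ is the square of radius $L$ about $z$.

At stage $k$ the pattern has a live square $Q(z,2L_k)$ for each *live block* $z$, together with the dead squares of earlier stages.

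A $0$-block is live if, for the enlarged labels, it contains a mark or meets an open cluster of diameter greater than $L_0$. This covers all marks and exposes all open bonds of marked or large clusters. A large cluster must cross a corridor. Writing $p_k$ for the largest probability that a $k$-block is live, we have

$$p_0\le CR^2(3/10)^{\sqrt R}+o(1)\qquad(h\to0). \tag{21}$$

Call a live $k$-block *isolated* if no live block lies at a distance in $(20L_k,5L_{k+1}]$. Isolated blocks form groups of diameter at most $20L_k$, and different groups are more than $5L_{k+1}$ apart. Let $z$ be the lexicographically first block of a group. Replace all live squares centered within $20L_k$ of $z$ by $Q=Q(z,22L_k)$, and put $Q^+=Q(z,L_{k+1})$. If $Q$ becomes dead, we say it has *level* $k$ and call $Q(z,25L_k)$ its *zone*.

The function $t$ in Lemma 3 must be constant on earlier dead squares. Appendix B shows that this costs little.

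**Lemma 4.** *Let $D$ be the distance to one or two points, or its maximum with a constant. Suppose that on every zone of level $j$ we have $D\ge L_{j+1}$ and $\operatorname{curl}a=0$. Then some $a'=a+dt'$ vanishes on the dead squares and has the following properties.*

*On each shell $2^i\le D<2^{i+1}$, the contribution to $\|a'\|^2$ exceeds that to $\|a\|^2$ by at most $CN_0^{-2}4^i\max|a|^2$. The maximum is over this shell and its two neighbors. If all levels are below $k$, then $t'$ is supported within $L_k$ of the support of $a$.*

Let $t_0$ equal $2\pi$ within Euclidean distance $200L_k$ of $z$, vanish beyond $L_{k+1}/2$, and interpolate logarithmically. Then
$$|dt_0|^2\sim\frac{8\pi^3}{\log N_k},\qquad |(dt_0)_e|\le\frac{C}{D\log N_k},$$
where $D=\max(L_k,\operatorname{dist}(e,z))$.

Apply Lemma 4 to $dt_0$ and the levels below $k$. There are $O(\log N_k)$ relevant shells, and corridors fill a fraction $O(R^{-1/2})$ of each. We obtain a function $t$ as required in Lemma 3, with

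$$\|dt\|^2\le\frac{8\pi^3(K+\varepsilon')}{\log N_k},$$

where $\varepsilon'\to0$ as $N_0,R\to\infty$, uniformly in $k$. The lower limit on $p$ in Eq. (20) is then at most $18N_k^{-1/[2\pi(K+\varepsilon')]}$. **Since $K<1/4\pi$, we may take $p=N_k^{-2-\beta}$ with a fixed $\beta>0$.**

For each group, toss an independent coin. With probability $1-p$, declare $Q$ dead and delete the live blocks it replaced. Otherwise enlarge $Q$ to $Q^+$. Then declare live every $(k+1)$-block that contains a surviving live block. The new live squares contain all the surviving ones. By Lemma 3, the expected risk does not increase during a stage. Exposed bonds stay exposed.

By induction, the status of a $k$-block depends only on labels and coins within $10L_k$ of it. Indeed, one stage gives a range of at most $\frac{11}2L_{k+1}+50L_k\le10L_{k+1}$. Blocks more than $20L_k$ apart are therefore independent.

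A live block survives only if it is not isolated or its coin fails. Hence

$$p_{k+1}\le N_k^{-\beta}p_k+121N_k^4\,p_k^2 . \tag{22}$$

For large $N_0$, this propagates the bound $p_k\le N_k^{-5}$. Eq. (21) starts the induction if we next choose $R$ large and then $h$ small.

### D. The final pattern

Since $\Lambda$ is finite and $p_k\to0$, almost surely only dead squares remain after finitely many stages. The true risk is at least the expected risk of this final pattern.

Except with probability $C\sum_jN_j^2p_j\le CN_0^{-3}$, every zone of level $j$ is at least $L_{j+1}$ from $f$ and $f'$, for all $j$. Assume this event.

Let $a$ be the field of bond increments of $\arg(x-f)-\arg(x-f')$. It has curl $2\pi\delta$ and satisfies
$$|a|^2=4\pi\log r+O(1),\qquad |a_e|\le C\min(1/D,\;r/D^2),$$
where $D$ is the distance to $\{f,f'\}$. Lemma 4 gives a field $a'=2\pi\gamma+dt$ that vanishes on exposed bonds, with

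$$\|a'\|^2\le4\pi(K+\varepsilon')\log r+O_R(1). \tag{23}$$

On exposed bonds $dt\in2\pi\mathbb Z$. So with $n=\lfloor t/2\pi\rfloor$, the function $t-2\pi n$ is constant on each square. Thus $2\pi(\gamma+dn)$ is a string that equals $a'$ modulo $G$, and $\mu$ is invariant under adding $a'$.

Now reveal $X$, or $X+a'$, completely. The log-likelihood ratio is
$$\tfrac12\|a'\|^2-(X,a').$$

Given the labels, the restrictions of $X$ to different open clusters and to closed bonds are independent and symmetric. Each $X_e$ has bounded second moment, because given its value modulo $2\pi$ it is a Gaussian restricted to a coset of $2\pi\mathbb Z$. Also, $a'$ vanishes on clusters of diameter greater than $L_0$. Therefore $(X,a')$ has mean zero and variance at most $CL_0^2\|a'\|^2=O(\log r)$.

Choose $2\pi\varepsilon'<\varepsilon$. Chebyshev's inequality and Eqs. (18) and (23) show that the final risk tends to one as $r\to\infty$, uniformly on our event. Hence
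$$\mathcal R(P,P^\delta)\ge1-CN_0^{-3}-o(1).$$
This proves Theorem 1(c).

## V. Discussion: The Phase Diagram

Let $h_c(K)$ be the infimum of the fields at which vortices are linearly confined, with $E_c=0$. Theorem 1 gives:

| Coupling | Weak field | Threshold field |
|---|---|---|
| $1/4\pi\le K\le1/2\pi$ | linear | $h_c=0$ |
| $1/13\le K<1/4\pi$ | logarithmic | $0<h_c\le30$ |
| $K<1/13$ | logarithmic | $h_c>0$ |

By Theorem 2(b), $h_c=\infty$ for small $K$.

The value $1/4\pi$ has a simple interpretation. In a region of size $s$, the field leaves an imprint of order $s^{2-\eta/2}$ on the phase produced by the vortices, against noise of order $s$. At weak field $\eta$ is close to $1/2\pi K$. When the imprint wins, the vortex positions reveal how the strings pair them up.

The middle row of the table establishes the phenomenon proposed in Refs. [3,4]: a change from linear to logarithmic attraction that thermodynamics does not detect. Measured by $V_r$, however, the phase diagram differs from the proposed one in two ways.

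First, Ref. [4] draws its diagram at $K\approx1/2\pi$ and places unbound vortices at small $h$ and $E_c$. At $K=1/2\pi$ and $E_c=0$ we find linear confinement at every field. Second, the potential never falls below the bare logarithm, for any $K$, $h$ and $E_c$. There is thus no further step to a bounded potential. These statements concern $V_r$ and do not address dynamical definitions of unbinding.

We have not proved that the confining fields form an interval, or determined the behavior at $h_c$. The number $1/13$ comes from a sufficient condition and is not expected to be optimal. The sharp threshold is proved for the square-lattice Villain model at $E_c=0$. For $E_c>0$ we have only Theorem 2, and we make no claim for the cosine interaction or the triangular lattice.

## VI. Conclusion

The Villain model in a magnetic field has a deconfinement transition inside a region where its free energy and local correlations are analytic. The transition appears in the potential of a test pair in a fixed thermal vortex background. As the field tends to zero, the boundary between linear and logarithmic attraction lies exactly at $K=1/4\pi$.

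## Appendix A: Proof of Lemma 1

The angles $\vartheta$ have single-site weight $w_{1/h}$ and bond potentials $\Phi_e=\log w_{1/K}(d\vartheta_e)$. For $K\le1/2\pi$ we have $|\Phi_e|<0.091$. Given the angles, the variables $\theta_x$ and $\omega_e$ are independent Gaussians restricted to cosets of $2\pi\mathbb Z$, and $m=(d\theta-\omega)/2\pi$.

**Absence of zeros.** We follow the induction method of Ref. [18]. Allow arbitrary complex bond potentials with $|\Phi_e|\le0.1$, and arbitrary pinned angles. We claim that the partition function is nonzero, and that changing one pinned angle changes its logarithm by at most one.

Induct on the number of free sites; the case of none is immediate. By the inductive hypothesis, the partition functions obtained by pinning one more site lie in a sector of opening one radian. Their integral is therefore nonzero. Moreover, the complex marginal of that site has total variation at most $1/\cos\frac12<1.14$.

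To change a pinned angle, interpolate the adjacent potentials linearly. The logarithm changes by at most $4\times0.2\times1.14<1$, which closes the induction. Successive conditioning also gives $|\langle B\rangle|\le1.14^{j}\sup|B|$ for a function $B$ of $j$ angles.

**Locality.** Let $\Phi,\Phi'$ be bounded by $0.095$ and agree within distance $D$ of the support of $B$. The function $\langle B\rangle_{z\Phi}-\langle B\rangle_{z\Phi'}$ is bounded and analytic for $|z|<1/0.95$. Its Taylor coefficients are differences of cumulants in a product measure, and they vanish below order $D$. By the Schwarz lemma,

$$|\langle B\rangle_\Phi-\langle B\rangle_{\Phi'}|\le C_B\,0.95^{D}. \tag{A1}$$

This holds with any pinning. It gives uniqueness of the state. Deleting the bonds of a separating cut gives clustering. Coupling the sites of $S$ one at a time gives part (i).

Small complex changes of $K$ and $h$ can be absorbed in $\Phi$. Uniform bounds and Vitali's theorem then give analyticity.

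Tilts $e^{iu\cdot m}$ with complex $u$ and $\sup|u|\le u_0(K,h)$ can also be absorbed. Given the angles, they factor over the $\theta_x$ and $\omega_e$, with conditional means uniformly close to one. Local observables integrate to bounded functions of the angles. Thus $\langle B\rangle_u$ is bounded and analytic for such $u$, and obeys both Eq. (A1) and clustering.

**Part (ii).** Write $D(x)=1+\operatorname{dist}(x,\mathcal C)$. Obtain $u'$ from $u$ by deleting a fixed neighborhood of $\mathcal C$, so that $\sup|u'|\le u_0$.

Within distance $D(x)/2$ of $x$ we have $|u'|\le C/D(x)$. By Eq. (A1), the rest of $u'$ has an exponentially small effect at $x$. Taylor's theorem gives, for $0\le t\le1$,

$$\langle B_x\rangle_{tu'}=\langle B\rangle+it\operatorname{Cov}(u'\cdot m,B_x)+O(D(x)^{-2}). \tag{A2}$$

Since $\sum D^{-3}<\infty$, it follows that
$$\log F(u')=i\int_0^1\langle u'\cdot m\rangle_{tu'}\,dt=-\tfrac12\operatorname{Var}(u\cdot m)+O(1).$$

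The observable $O=e^{i(u-u')\cdot m}$ involves a bounded number of bonds, and $F(u)=F(u')\langle O\rangle_{u'}$. This proves Eq. (8).

Eq. (7) now shows that $|\langle O\rangle_{u'}|\ge c>0$. By clustering,
$$\langle B_x\rangle_u=\frac{\langle OB_x\rangle_{u'}}{\langle O\rangle_{u'}}=\langle B_x\rangle_{u'}+O(e^{-cD(x)}).$$
Sum Eq. (A2) over $D(x)\le C's$, and use Eq. (A1) beyond that range. The total error is $O(\log s)$, which proves Eq. (9). ∎

## Appendix B: Proof of Lemma 4

Treat the levels in decreasing order. For a dead square of level $j$ with center $y$, write the current field as $dg$ on $Q(y,24L_j)$, with $g(y)=0$. Subtract $d(\kappa g)$, where $\kappa$ equals one on $Q(y,23L_j)$ and falls linearly to zero at radius $24L_j$.

The new field vanishes on $Q(y,23L_j)$. Its maximum on $Q(y,24L_j)$ grows by a factor of at most $50$. Zones of the same level are disjoint, so these steps do not interfere.

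A step does nothing if the field already vanishes on its square. Hence all levels below $j$ together enlarge the support by at most $\sum_{i<j}48L_i<L_j$. This proves the support claim, and shows that the final field still vanishes on $Q(y,22L_j)$.

Let $n(e)$ be the number of zones containing $e$. If $n(e)=0$, then $a'_e=a_e$. Otherwise, tracing the steps backwards gives $|a'_e|\le50^{n(e)}|a_{e'}|$, where $e'$ shares a zone with $e$. Since $D\ge L_{j+1}$ on zones of level $j$, the bond $e'$ lies in the same or a neighboring shell.

In any $(j+1)$-block, zones of level $j$ meet a bounded number of the $N_j^2$ sub-blocks. Averaging one level at a time, the mean of $50^{2n(e)}$ over a $k$-block, counting levels below $k$, is at most
$$\prod_j\big(1+CN_j^{-2}\big)\le1+C'N_0^{-2}.$$

Only levels with $L_{j+1}<2^{i+1}$ meet the $i$th shell. Cover the shell by blocks of the largest such side $L_{j+1}$; their total area is $O(4^i)$. The sum of $50^{2n(e)}-1$ over the shell is then at most $CN_0^{-2}4^i$, which gives the stated bound. ∎

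## References

1. J. V. José, L. P. Kadanoff, S. Kirkpatrick and D. R. Nelson, Phys. Rev. B **16**, 1217 (1977).
2. J. Fröhlich and P.-F. Rodriguez, J. Stat. Phys. **166**, 828 (2017).
3. H. A. Fertig, arXiv:cond-mat/0112106.
4. H. A. Fertig and K. Majumdar, arXiv:cond-mat/0302012.
5. H. A. Fertig and J. P. Straley, Phys. Rev. B **66**, 201402 (2002).
6. S. E. Korshunov, arXiv:cond-mat/0607632.
7. E. Dennis, A. Kitaev, A. Landahl and J. Preskill, J. Math. Phys. **43**, 4452 (2002).
8. Y.-J. Liu, W.-T. Xu, F. Pollmann and M. Knap, arXiv:2502.17572.
9. J. L. Cardy and S. Ostlund, Phys. Rev. B **25**, 6899 (1982).
10. F. Barratt, U. Agrawal, S. Gopalakrishnan, D. A. Huse, R. Vasseur and A. C. Potter, Phys. Rev. Lett. **129**, 120604 (2022).
11. V. Temkin, Z. Weinstein, R. Fan, D. Podolsky and E. Altman, arXiv:2512.22119.
12. C. Garban and A. Sepúlveda, arXiv:2002.12284.
13. J. Aru and J. Junnila, arXiv:2006.05917.
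14. Y. Polyanskiy and Y. Wu, arXiv:1806.04195; E. Abbe and E. Boix, arXiv:1806.03227.
15. O. Regev and N. Stephens-Davidowitz, SIAM J. Discrete Math. **31**, 749 (2017).
16. J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981); see also V. Kharash and R. Peled, arXiv:1711.04720.
17. G. F. Lawler and V. Limic, *Random Walk: A Modern Introduction* (Cambridge University Press, 2010).
18. A. Barvinok, *Combinatorics and Complexity of Partition Functions* (Springer, 2016).
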